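\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pbm}[lma]{Problem}
\theoremstyle{plain}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}

\newcommand{\ca}{$C^*$-algebra}
\newcommand{\stHom}{$\ast$-homomorphism}
\newcommand{\CF}{C^*(\mathbb{F}_2)}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}

\title{Bounded Glimm halving and weak pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L06, 46L35}

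\begin{document}

\begin{abstract}
Nowhere scatteredness provides finitely many matrix cones where the Global Glimm Property asks for one.
We show that any uniform bound on the number of cones can be improved to one, provided that the primitive quotients of the \ca{} are exact, or just locally reflexive.
It follows that the Global Glimm Property of an exact \ca{} passes to its tensor product with every exact \ca{}.

We also show that a separable, weakly purely infinite \ca{} is purely infinite whenever its \emph{simple} ideal-quotients are locally reflexive.
This answers a question of Kirchberg and R{\o}rdam for a class of \ca{s} that is not restricted by exactness of the algebra or by the dimension of its primitive ideal space.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Glimm's lemma produces a cone over $M_k$ near every irreducible representation of dimension at least $k$.
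Applied to hereditary subalgebras, it shows that a \ca{} $A$ is \emph{nowhere scattered} (it has no nonzero elementary ideal-quotients, \cite{TV24}) exactly when the following holds:
given $a\in A_+$, $k\geq 2$ and $\varepsilon>0$, there are \stHom{s}
\[
\varphi_1,\ldots,\varphi_N\colon C_0((0,1],M_k)\to\overline{aAa}
\]
whose images together generate an ideal containing $(a-\varepsilon)_+$.
Here $N$ may depend on $a$, $k$ and $\varepsilon$.
The \emph{Global Glimm Property} of Kirchberg and R{\o}rdam \cite{KR02} requires $N=1$, and the \emph{Global Glimm Problem} asks if this can always be arranged.

Positive answers are known for real rank zero \cite{ER06}, stable rank one \cite{APRT22}, topological dimension zero \cite{NTV25}, and for finite-dimensional Hausdorff primitive ideal spaces \cite{BK04a}.
Thiel and Vilalta \cite{TV23} translated the problem to the Cuntz semigroup and isolated the two order-theoretic conditions that separate the two notions.

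The motivation for the problem is \cite[Question~9.5]{KR02}, which asks if weak pure infiniteness, pure infiniteness and strong pure infiniteness agree; see also \cite[Problem~LXXII]{STW25}.
A weakly purely infinite \ca{} is purely infinite if and only if it has the Global Glimm Property.
The recent preprint \cite{OAI1} proves that pure infiniteness implies strong pure infiniteness, and that \emph{exact}, weakly purely infinite \ca{s} are purely infinite.
It leaves the nonexact case open.

In this paper we go beyond that theorem in two directions.
First, we remove infiniteness and solve the bounded form of the Global Glimm Problem.
We say that $A$ \emph{involves} $\CF$ if the full group \ca{} $\CF$ is a quotient of a sub-\ca{} of some $M_N(A)$.
Exact \ca{s}, and more generally locally reflexive ones, do not involve $\CF$.

\begin{thmIntro}[\ref{prp:Bounded}]
\label{thmA}
Let $A$ be a \ca{} such that no primitive quotient involves $\CF$.
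Then the following are equivalent:
\begin{enumerate}
\item
$A$ has the Global Glimm Property;
\item
the number $N$ of cones above can be chosen independently of $a$, $k$ and $\varepsilon$;
\item
there is $N$ such that for all $a\in A_+$, $k\geq 2$ and $\varepsilon>0$ there exists $y\in\Cu(A)$ with $ky\leq N[a]$ and $[(a-\varepsilon)_+]\leq\infty y$.
\end{enumerate}
\end{thmIntro}

It is even enough to check~(3) locally on the primitive ideal space.
This gives new permanence properties:

\begin{corIntro}[\ref{prp:Tensor}, \ref{prp:Fields}]
Let $A$ and $B$ be exact \ca{s}.
If $A$ has the Global Glimm Property, then so does $A\otimes B$.

Further, a $C(X)$-algebra over a finite-dimensional, compact, metrizable space has the Global Glimm Property if its fibers are exact and have this property.
\end{corIntro}

Second, for weakly purely infinite \ca{s} we move the hypothesis from the algebra to its simple ideal-quotients:

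\begin{thmIntro}[\ref{prp:WPI}]
\label{thmC}
Let $A$ be a separable, weakly purely infinite \ca{} such that no simple ideal-quotient involves $\CF$.
(For example, all simple ideal-quotients are exact, or there are none.)
Then $A$ is purely infinite, and hence strongly purely infinite.
\end{thmIntro}

These results do not settle the question of Kirchberg and R{\o}rdam in full.
Theorem~\ref{thmC} confines a separable counterexample to algebras with a simple ideal-quotient that involves $\CF$, and we do not know how to treat those; see Problem~\ref{pbm:Open}.

Sections~\ref{sec:Perturb} and~\ref{sec:Bounded} follow the plan used for exact algebras in \cite{OAI1}.
There, a given tuple is perturbed by copies of large matrices, failure of all these perturbations contradicts exactness, and a square-zero element is then assembled in three coupling steps.
The use of a double commutator comes from \cite{OAI2}.
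What we add in these sections is that the method needs only bounded, local divisibility, and we give complete proofs in this generality.

Theorem~\ref{thmC} requires two further ideas.
In Section~\ref{sec:Orth} we use an averaging argument to halve a sum of boundedly many orthogonal elements in an arbitrary weakly purely infinite \ca{}.
This handles the algebras without simple ideal-quotients.
In Section~\ref{sec:WPI} we reduce to that case by imposing infinitely many matrix relations at once.

%=====================================================================
\section{Preliminaries}
\label{sec:Prelim}

Ideals are closed and two-sided, and $\otimes$ is the minimal tensor product.
An \emph{ideal-quotient} of $A$ is an algebra $J_1/J_2$ for ideals $J_2\subseteq J_1$ of $A$.
Simple algebras are nonzero.
We write $\Her(a):=\overline{aAa}$, and we denote by $a^{\oplus n}$ the direct sum of $n$ copies of $a$.
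For a matrix $x$ over $A$ and an ideal $I$, we write $\|x\|_I$ for the norm of its image over $A/I$, and $x\in I$ if this norm vanishes.

\begin{pgr}
\label{pgr:Supp}
The \emph{support} of a set $X$ of elements of $A$, or of matrices over $A$, is the open set
\[
\supp(X):=\big\{P\in\Prim(A): x\notin P\text{ for some }x\in X\big\}.
\]
We say that $X$ \emph{covers} $C\subseteq\Prim(A)$ if $C\subseteq\supp(X)$.
The same terms apply to single elements, to tuples and to Cuntz classes.
An element $b$ lies in the ideal generated by $a$ if and only if $a$ covers $\supp(b)$.

Compact sets are not assumed to be Hausdorff.
The function $P\mapsto\|x\|_P$ is lower semicontinuous, the sets $\{P:\|x\|_P\geq\varepsilon\}$ are compact for $\varepsilon>0$, and every point has a basis of compact neighborhoods; see \cite[Section~3.3]{Dix77}.
Hence an element that covers a compact set $C$ has norms bounded away from zero on $C$.
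If a hereditary subalgebra $D$ covers $C$, then $D$ contains a positive contraction with norm one at every point of $C$.
Since primitive ideals are prime, we have $\supp(D\cap J)=\supp(D)\cap\supp(J)$ for every ideal $J$.
\end{pgr}

\begin{pgr}
\label{pgr:Cuntz}
We use $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence, and $\Cu(A)$ for the Cuntz semigroup; see \cite[Section~2]{TV23}.
Let $a$ and $b$ be positive matrices over $A$ with $a\precsim b$, and let $\eta>0$.
By R{\o}rdam's lemma \cite[Proposition~2.4]{Ror92}, there is a rectangular matrix $z$ over $A$ such that
\[
z^*z=(a-\eta)_+, \andSep zz^*\in\Her(b).
\]
The polar decomposition of $z$ induces an isomorphism $\theta\colon\Her(z^*z)\to\Her(zz^*)$ with $\theta(c)\sim c$ for all positive $c$.
A \stHom{} with this last property preserves supports.
Applying this to the elements $(c-t)_+$, we see that it preserves each of the seminorms $\|\cdot\|_P$.

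Let $f_\eta$ be the function that is $0$ on $[0,\eta]$, is $1$ on $[2\eta,\infty)$, and is affine in between.
If $y,d\in A_+$ satisfy $y\precsim d^{\oplus n}$, then there exist
\begin{equation}
\label{eq:Column}
\xi_1,\ldots,\xi_n\in\overline{dA} \quad\text{with}\quad \xi_1^*\xi_1+\ldots+\xi_n^*\xi_n=f_\eta(y).
\end{equation}
Indeed, multiply the column $z$ from above on the right by $h(y)$, where $h(t):=(\max\{t,2\eta\}-\eta)^{-1/2}$.
\end{pgr}

We use two known characterizations.
A \ca{} is nowhere scattered if and only if no hereditary subalgebra has a finite-dimensional irreducible representation \cite[Theorem~3.1]{TV24}.
It has the Global Glimm Property if and only if for all $a\in A_+$ and $\varepsilon>0$ there is $x\in\Her(a)$ with $x^2=0$ that generates an ideal containing $(a-\varepsilon)_+$ \cite[Theorem~3.6]{TV23}.

A \emph{cone} is a \stHom{} $\varphi$ from $C_0((0,1],M_k)$ to a matrix algebra over $A$.
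We write $\iota$ for the function $t\mapsto t1_k$.
We say that $\varphi$ is \emph{saturated} at $Q\in\Prim(A)$ if $\|\varphi(f)\|_Q\geq\|f(1)\|$ for all $f$.

\begin{lma}
\label{prp:Saturated}
Let $a\in A_+$ and $y\in\Cu(A)$ satisfy $ky\leq N[a]$, and assume that $y$ covers a compact set $C$.
Then there is a cone $C_0((0,1],M_k)\to M_N(\Her(a))$ that is saturated at every point of $C$.
\end{lma}
\begin{proof}
Choose $y'\ll y$ that covers $C$.
By \cite[Lemma~2.4]{RR13}, there is a cone $\psi$ with values in $\Her(a^{\oplus N})=M_N(\Her(a))$ such that $y'\leq[\psi(\iota e_{1,1})]$.
Choose $\eta>0$ with $\|\psi(\iota)\|_Q\geq\eta$ for all $Q\in C$.
Set $g(t):=\min\{t/\eta,1\}$ and $\varphi(f):=\psi(f\circ g)$.

For $Q\in C$, the kernel of $\psi$ modulo $Q$ consists of the functions that vanish on some closed set $Z\subseteq(0,1]$, and $\max Z=\|\psi(\iota)\|_Q\geq\eta$.
Thus $\|\varphi(f)\|_Q\geq\|f(g(\max Z))\|=\|f(1)\|$.
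\end{proof}

\begin{pgr}
Exact \ca{s} are locally reflexive.
Local reflexivity passes to subalgebras, quotients and matrix algebras, and it fails for $\CF$; see \cite[Chapter~9]{BO08}.
Hence a locally reflexive \ca{} does not involve $\CF$.

By \cite{Cho80}, the algebra $\CF$ has a faithful irreducible representation, and it has a sequence of representations $\rho_j\colon\CF\to M_{k_j}$ whose direct sum is faithful.
We fix such a sequence.
Denoting the two generators by $\gamma_1$ and $\gamma_2$, we set
\[
g_{i,j}:=\iota\,\rho_j(\gamma_i)\in C_0((0,1],M_{k_j}).
\]
\end{pgr}

\begin{lma}
\label{prp:Primitive}
If $A$ involves $\CF$, then so does some primitive quotient of $A$.
\end{lma}
\begin{proof}
Let $B\subseteq M_N(A)$ surject onto $\CF$.
Composing with a faithful irreducible representation of $\CF$ gives an irreducible representation $\sigma$ of $B$.
There is an irreducible representation $\pi$ of $M_N(A)$ such that $\pi|_B$ contains $\sigma$; see \cite[2.10.2]{Dix77}.
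Then $\pi(B)$ surjects onto $\sigma(B)\cong\CF$.
\end{proof}

\begin{lma}
\label{prp:Detect}
Let $X_1,X_2\in M_N(A)$, and let $I\subseteq A$ be an ideal.
Assume that for each $j$ there are a primitive ideal $Q_j\supseteq I$ and a cone $\varphi_j\colon C_0((0,1],M_{k_j})\to M_N(A)$, saturated at $Q_j$, such that
\[
X_i\varphi_j(f)-\varphi_j(g_{i,j}f)\in Q_j, \andSep
X_i^*\varphi_j(f)-\varphi_j(g_{i,j}^*f)\in Q_j
\]
for $i=1,2$ and all $f$.
Then the image of $C^*(X_1,X_2)$ in $M_N(A/I)$ surjects onto $\CF$.
\end{lma}
\begin{proof}
Let $p$ be a $\ast$-polynomial in two variables without constant term.
Then $p(X_1,X_2)\varphi_j(\iota)$ and $\varphi_j(p(g_{1,j},g_{2,j})\iota)$ agree modulo $Q_j$, and so
\[
\|p(X_1,X_2)\|_I\geq\|p(X_1,X_2)\|_{Q_j}\geq\|\rho_j(p(\gamma_1,\gamma_2))\|.
\]
Taking the supremum over $j$, we see that $X_i\mapsto\gamma_i$ defines the desired surjection.
\end{proof}

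%=====================================================================
\section{Small perturbations and square-zero elements}
\label{sec:Perturb}

In this section we introduce a perturbation property, and we show that it upgrades nowhere scatteredness to the Global Glimm Property; see Theorem~\ref{prp:PGivesGGP}.

\begin{dfn}
Let $r\geq 1$.
We say that $A$ has \emph{property $(P_r)$} if, for every hereditary subalgebra $E$, each point of $\supp(E)$ has a compact neighborhood $C$ with the following property:
for all $t_1,\ldots,t_r\in A$ and $\varepsilon>0$ there are $s_1,\ldots,s_r\in E$ of norm at most $\varepsilon$ such that $(t_1+s_1,\ldots,t_r+s_r)$ covers $C$.
\end{dfn}

For hereditary subalgebras $D,D'\subseteq A$ and a compact set $C$, we define
\[
\Omega(D,D',C):=\big\{x\in A: DxD'\text{ covers }C\big\}.
\]
This set is open in $A$.
Indeed, the supremum of $\|dxd'\|_Q$ over contractions $d\in D$ and $d'\in D'$ is lower semicontinuous in $Q$ and $1$-Lipschitz in $x$.
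We write $[DAD']$ for the closed linear span of $DAD'$.

\begin{lma}
\label{prp:Coupling}
Let $A$ be nowhere scattered with property $(P_r)$.
Let $D$ and $D'$ be hereditary subalgebras that both cover a compact set $C$, and let $x\in A$.
Then there are arbitrarily small elements $s\in[DAD']$ such that $x+s\in\Omega(D,D',C)$.
\end{lma}
\begin{proof}
It suffices to show that each $P\in C$ has a compact neighborhood $C_P$ for which the conclusion holds for every $x$.
Indeed, finitely many such neighborhoods cover $C$, and since the sets $\Omega(D,D',C_P)$ are open, we can treat them one after another with smaller and smaller perturbations.

Fix $P\in C$.
The image of $D$ in $A/P$ is infinite-dimensional, so it contains a self-adjoint element with infinite spectrum.
Applying functional calculus to a lift, we find pairwise orthogonal elements $d_1,\ldots,d_r\in D_+\setminus P$.
Choose also $d_0\in D'_+\setminus P$.
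Since $P$ is prime, there are $x_1,\ldots,x_r\in A$ such that
\[
w:=d_0x_1d_1\cdots x_rd_r\notin P.
\]
Set $y:=w^*w$.
Then $y\precsim d_i$ for $i=0,\ldots,r$.

Choose $\eta>0$ with $\|y\|_P>2\eta$.
By~\eqref{eq:Column}, there are $u_i\in\overline{d_iA}$ with $u_i^*u_i=f_\eta(y)$.
The hereditary subalgebra $E:=\Her((y-2\eta)_+)$ is not contained in $P$, and $f_\eta(y)$ acts as a unit on it.
Let $C_P$ be the neighborhood of $P$ given by $(P_r)$ for $E$.

Given $x\in A$ and $\varepsilon>0$, choose $s_1,\ldots,s_r\in E$ of norm at most $\varepsilon$ such that the tuple $(u_i^*xu_0+s_i)_{i=1}^r$ covers $C_P$.
Set
\[
s:=\sum_{i=1}^r u_is_iu_0^*\in[DAD'].
\]
Then $\|s\|\leq r\varepsilon$.
Since $u_i^*u_j=0$ for distinct $i,j\geq 1$, we have $u_i^*(x+s)u_0=u_i^*xu_0+s_i$.
These elements lie in the ideal generated by $D(x+s)D'$, and so $x+s\in\Omega(D,D',C_P)$.
\end{proof}

\begin{lma}
\label{prp:CouplingSA}
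Let $A$ be nowhere scattered with property $(P_r)$, let $B\subseteq A$ be a hereditary subalgebra, and let $C$ be compact.
Assume that for each $P\in C$ we are given orthogonal hereditary subalgebras $D_P,D_P'\subseteq B$, neither of which is contained in $P$.
Then there is a self-adjoint element $h\in B$ such that $\bigcup_{P\in C}D_PhD_P'$ covers $C$.
\end{lma}
\begin{proof}
Choose compact neighborhoods $C_P\subseteq\supp(D_P)\cap\supp(D_P')$ of the points $P$.
If $h\in B$ is self-adjoint and $s\in[D_PAD_P']$, then $h+s+s^*$ is a self-adjoint element of $B$, and $D_Ps^*D_P'=\{0\}$.
By Lemma~\ref{prp:Coupling}, the self-adjoint elements of $B$ that lie in $\Omega(D_P,D_P',C_P)$ therefore form a dense, open subset of the self-adjoint part of $B$.
Finitely many of the sets $C_P$ cover $C$, and we choose $h$ in the corresponding finite intersection.
\end{proof}

\begin{thm}
\label{prp:PGivesGGP}
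Let $A$ be a nowhere scattered \ca{} that has property $(P_r)$ for some $r$.
Then $A$ has the Global Glimm Property.
\end{thm}
\begin{proof}
Let $a\in A_+$ and $\varepsilon>0$.
Set $B:=\Her(a)$ and $C:=\{P:\|a\|_P\geq\varepsilon\}$.
Since $C$ contains the support of $(a-\varepsilon)_+$, it suffices to find a square-zero element in $B$ that covers $C$.

For each $P\in C$, the image of $B$ in $A/P$ is infinite-dimensional, so $B$ contains two orthogonal hereditary subalgebras that are not contained in $P$.
Let $h$ be given by Lemma~\ref{prp:CouplingSA}.
For each $Q\in C$, there are $d,d'\in B$ with $dd'=0$ and $dhd'\notin Q$.
Since $dhd'=[d,h]d'$, the element $h$ is not central in $B$ modulo $Q$.

Let $P\in C$, and let $\pi$ be an irreducible representation with kernel $P$.
On the essential subspace of $\pi(B)$, the operator $\pi(h)$ is not a scalar.
We can thus choose continuous functions $f,g\colon\mathbb{R}\to[0,1]$ with $fg=0$ such that neither of
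\[
D_P:=\overline{f(h)Bf(h)}, \andSep D_P':=\overline{g(h)Bg(h)}
\]
is contained in $P$.
(The functional calculus takes place in the unitization.)
Applying Lemma~\ref{prp:CouplingSA} to these subalgebras, we obtain a self-adjoint element $z\in B$.
If $[h,z]$ belongs to an ideal, then so does every $D_PzD_P'$.
Hence $[h,z]$ covers $C$.

Consider the self-adjoint element $c:=[h,[h,z]]\in B$.
We claim that $c_+$ and $c_-$ both cover $C$.
Let $Q\in C$, and assume that $c$ is positive or negative modulo $Q$.
For each state $\omega$ on $A/Q$, consider the bounded function $F(t):=\omega(e^{ith}ze^{-ith})$.
Its second derivative is $-\omega(e^{ith}ce^{-ith})$, which does not change sign.
Thus $F$ is constant, and $\omega([h,z])=-iF'(0)=0$.
This gives $[h,z]\in Q$, a contradiction.

Finally, apply Lemma~\ref{prp:Coupling} to $\Her(c_+)$, $\Her(c_-)$ and $x=0$.
We obtain an element $s\in[\Her(c_+)A\Her(c_-)]\subseteq B$ that covers $C$.
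Since $c_-c_+=0$, we have $s^2=0$.
\end{proof}

%=====================================================================
\section{Bounded divisibility and the Global Glimm Property}
\label{sec:Bounded}

We now prove Theorem~\ref{thmA}, together with a local version, and we deduce the permanence properties stated in the introduction.

\begin{thm}
\label{prp:Bounded}
Let $A$ be a \ca{} such that no primitive quotient involves $\CF$.
Then the following are equivalent:
\begin{enumerate}
\item
$A$ has the Global Glimm Property;
\item
there is $N$ such that for all $a\in A_+$, $k\geq 2$ and $\varepsilon>0$ there are $N$ cones $C_0((0,1],M_k)\to\Her(a)$ whose images generate an ideal containing $(a-\varepsilon)_+$;
\item
there is $N$ such that for all $a\in A_+$, $k\geq 2$ and $\varepsilon>0$ there exists $y\in\Cu(A)$ with $ky\leq N[a]$ and $[(a-\varepsilon)_+]\leq\infty y$;
\item
there is $N$ such that for all $a\in A_+$ and $P\in\supp(a)$ there exists $b\in A_+\setminus P$ with the following property:
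for every $k\geq 2$ there is $y\in\Cu(A)$ with $ky\leq N[a]$ and $[b]\leq\infty y$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement~(1) is~(2) with $N=1$.
To see that~(2) implies~(3), take $y:=\sum_{i=1}^N[\varphi_i(\iota e_{1,1})]$.
To see that~(3) implies~(4), take $b:=(a-\varepsilon)_+$ with $0<\varepsilon<\|a\|_P$.

Assume~(4).
If an irreducible representation $\pi$ maps some $a\in A_+$ to a nonzero operator of finite rank, then~(4) for $P=\ker\pi$ gives $k\leq N\operatorname{rank}\pi(a)$ for all $k$, which is impossible.
Hence $A$ is nowhere scattered.
By Theorem~\ref{prp:PGivesGGP}, it remains to verify $(P_r)$ for $r=2N^2$.

Let $E$ be a hereditary subalgebra, and let $P\in\supp(E)$.
Choose $a\in E_+\setminus P$, let $b$ be as in~(4), and let $C\subseteq\supp(b)$ be a compact neighborhood of $P$.
By Lemma~\ref{prp:Saturated}, for each $j$ there is a cone
\[
\varphi_j\colon C_0((0,1],M_{k_j})\to M_N(E)
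\]
that is saturated on $C$.

We view an $r$-tuple as a pair $T_1,T_2\in M_N(A)$.
Given $\varepsilon>0$, the entries of $\varepsilon\varphi_j(g_{i,j})$ belong to $E$ and have norm at most $\varepsilon$.
It thus suffices to show that the pair
\[
\big(T_1-\varepsilon\varphi_j(g_{1,j}),\ T_2-\varepsilon\varphi_j(g_{2,j})\big)
\]
covers $C$ for some $j$.
Otherwise, for each $j$ there is $Q_j\in C$ that contains both matrices.
Then Lemma~\ref{prp:Detect}, applied to $X_i:=\varepsilon^{-1}T_i$ and $I=\{0\}$, shows that $A$ involves $\CF$.
By Lemma~\ref{prp:Primitive}, this contradicts the hypothesis.
\end{proof}

\begin{cor}
\label{prp:Tensor}
Let $A$ and $B$ be exact \ca{s}, and assume that $A$ has the Global Glimm Property.
Then so does $A\otimes B$.
\end{cor}
\begin{proof}
Since $A\otimes B$ is exact, it suffices to verify Theorem~\ref{prp:Bounded}(4) with $N=1$.
Let $d\in(A\otimes B)_+$ and $P\in\supp(d)$.
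We use the ideal-related form of Kirchberg's slice lemma, which holds when one factor is exact:
there are $a\in A_+$, $b\in B_+$ and $z\in A\otimes B$ such that
\[
z^*z=a\otimes b\notin P, \andSep zz^*\in\Her(d);
\]
see \cite{KS15} and \cite[Lemma~2.15, Propositions~2.16 and~2.17]{BK04b}.

Choose $\varepsilon>0$ with $(a-\varepsilon)_+\otimes b\notin P$.
For each $k$, the Global Glimm Property gives $c\in A_+$ with $k[c]\leq[a]$ and $[(a-\varepsilon)_+]\leq\infty[c]$.
Then
\[
k[c\otimes b]\leq[a\otimes b]\leq[d], \andSep
[(a-\varepsilon)_+\otimes b]\leq\infty[c\otimes b]. \qedhere
\]
\end{proof}

\begin{rmk}
Pure \ca{s} have the Global Glimm Property.
For a compact metric space $X$ and a pure \ca{} $A$, Seth and Vilalta \cite{SV26} show that $C(X,A)$ is pure exactly when it has the Global Glimm Property.
By Corollary~\ref{prp:Tensor}, it follows that $C(X,A)$ is pure for every exact, pure \ca{} $A$.
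\end{rmk}

\begin{cor}
\label{prp:Fields}
Let $X$ be a compact, metrizable space of finite covering dimension, and let $A$ be a $C(X)$-algebra.
Assume that every fiber has the Global Glimm Property and does not involve $\CF$.
Then $A$ has the Global Glimm Property.
\end{cor}
\begin{proof}
Each primitive quotient of $A$ is a quotient of a fiber, and so it does not involve $\CF$.
We verify Theorem~\ref{prp:Bounded}(3) with $N:=\dim(X)+1$.
Let $a\in A_+$, $k\geq 2$ and $\varepsilon>0$.

For $x\in X$, choose a cone over $M_k$ in $\Her(a(x))$ that generates an ideal containing $(a(x)-\varepsilon/2)_+$.
Cones are projective \cite{Lor97}, so it lifts to a cone $\varphi_x$ in $\Her(a)$.
Let $J_x$ be the ideal generated by the image of $\varphi_x$.
By upper semicontinuity of the norm, $x$ has an open neighborhood $U_x$ over which the image of $a$ in $A/J_x$ has norm less than $\varepsilon$ in every fiber.

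The cover $(U_x)_x$ has a finite open refinement $(W_{i,l})$, with $i=1,\ldots,N$, such that for each fixed $i$ the sets $W_{i,l}$ are pairwise disjoint.
Choose points $x(i,l)$ with $W_{i,l}\subseteq U_{x(i,l)}$, and a subordinate partition of unity $(f_{i,l})$.
Set
\[
y_i:=\sum_l\big[f_{i,l}\,\varphi_{x(i,l)}(\iota e_{1,1})\big], \andSep y:=y_1+\ldots+y_N.
\]
By disjointness we have $ky_i\leq[a]$, and so $ky\leq N[a]$.
Modulo the ideal generated by $y$, the element $a$ has norm at most $\varepsilon$ in every fiber.
Thus $[(a-\varepsilon)_+]\leq\infty y$.
\end{proof}

Recall from \cite{BK04b} that $A$ is \emph{locally purely infinite} if, for all $a\in A_+$ and $P\in\supp(a)$, the algebra $\Her(a)$ has a stable sub-\ca{} that is not contained in $P$.
A positive element $b\notin P$ of such a subalgebra satisfies $k[b]\leq[a]$ for all $k$.
Hence Theorem~\ref{prp:Bounded}(4) holds with $N=1$, and we obtain:

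\begin{cor}
Every locally reflexive, locally purely infinite \ca{} has the Global Glimm Property.
\end{cor}

%=====================================================================
\section{Orthogonal families in weakly purely infinite algebras}
\label{sec:Orth}

In this section we show that weakly purely infinite \ca{s} without simple ideal-quotients are purely infinite; see Proposition~\ref{prp:NoSimple}.
No exactness assumption is made.

\begin{pgr}
\label{pgr:WPI}
A positive element $a$ is \emph{properly infinite} if $a\oplus a\precsim a$.
Following \cite{KR02}, we say that $A$ has \emph{property pi-$n$} if $a^{\oplus n}$ is properly infinite for every $a\in A_+$, and that $A$ is \emph{weakly purely infinite} if it has pi-$n$ for some $n$.
Pure infiniteness is property pi-$1$ \cite[Theorem~4.16]{KR00}.
Property pi-$n$ passes to ideals and quotients \cite[Proposition~4.5]{KR02}.

If $A$ has pi-$n$ and $b$ is a positive matrix over the ideal generated by $a\in A_+$, then $b\precsim a^{\oplus n}$; see \cite[Proposition~3.5]{KR00}.
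In particular, $k[a]\leq n[a]$ for all $k$, and the rank argument in the proof of Theorem~\ref{prp:Bounded} shows that $A$ is nowhere scattered.
A weakly purely infinite \ca{} with the Global Glimm Property is purely infinite \cite[Proposition~4.15]{KR02}.
\end{pgr}

\begin{lma}
\label{prp:Mixing}
For every $n$ there is $L$ with the following property.
Let $A$ have property pi-$n$, and let $a_1,\ldots,a_L\in A_+$ be pairwise orthogonal elements, each of which covers a compact set $C$.
Set $a:=a_1+\ldots+a_L$.
Then there is $z\in\Her(a)_+$ that covers $C$ and satisfies $2[z]\leq[a]$.
\end{lma}
\begin{proof}
Set $K:=n^4+1$ and $\mathcal{I}:=\{1,\ldots,n\}\times\{1,\ldots,K\}$.
For $i\in\mathcal{I}$, let $\beta(i)$ denote its first coordinate.
Let $\mathcal{J}$ be the set of all maps $j\colon\mathcal{I}\to\{1,\ldots,n\}$, and set $L:=|\mathcal{I}|+|\mathcal{J}|$.
We relabel the given elements as $a_i$ for $i\in\mathcal{I}$, and $b_j$ for $j\in\mathcal{J}$.

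The intersection of the ideals generated by these $L$ elements covers $C$.
It therefore contains a positive element $y$ that covers $C$.
Choose $\eta>0$ such that $\|y\|_Q>2\eta$ on $C$, and set $f:=f_\eta(y)$.
By Paragraph~\ref{pgr:WPI} and~\eqref{eq:Column}, there are $\xi_{i,\alpha}\in\overline{a_iA}$ and $\zeta_{j,\beta}\in\overline{b_jA}$ such that
\[
\sum_{\alpha=1}^n\xi_{i,\alpha}^*\xi_{i,\alpha}=f=\sum_{\beta=1}^n\zeta_{j,\beta}^*\zeta_{j,\beta}
\]
for all $i$ and $j$.
Set
\[
x:=\sum_{i\in\mathcal{I}}\sum_{j\in\mathcal{J}}\xi_{i,j(i)}\,\zeta_{j,\beta(i)}^*, \andSep z:=x^*x.
\]
Then $xx^*\in\Her(\sum_ia_i)$ and $z\in\Her(\sum_jb_j)$, which gives $2[z]\leq[a]$.

It remains to show that $x$ covers $C$.
Assume that $x\in Q$ for some $Q\in C$.
Since $\|f\|_Q=1$, there are a representation $\pi$ that vanishes on $Q$ and a unit vector $w$ with $\pi(f)w=w$.
The vectors
\[
u_{i,\alpha}:=\pi(\xi_{i,\alpha}^*\xi_{i,\alpha})w, \andSep
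v_{j,\beta}:=\pi(\zeta_{j,\beta}^*\zeta_{j,\beta})w
\]
have norm at most one, and they satisfy $\sum_\alpha u_{i,\alpha}=w=\sum_\beta v_{j,\beta}$.
By orthogonality of the elements $a_i$ and of the elements $b_j$, we have
\[
\xi_{i,j(i)}^*\,x\,\zeta_{j,\beta(i)}
=\xi_{i,j(i)}^*\xi_{i,j(i)}\,\zeta_{j,\beta(i)}^*\zeta_{j,\beta(i)}.
\]
Since $\pi(x)=0$, it follows that
\begin{equation}
\label{eq:Orth}
\langle u_{i,j(i)},v_{j,\beta(i)}\rangle=0 \quad\text{for all $i\in\mathcal{I}$ and $j\in\mathcal{J}$}.
\end{equation}

Fix $\beta$, and choose the $K$ values $j(i)$ with $\beta(i)=\beta$ independently and uniformly at random.
Each vector $u_{i,j(i)}$ then has expectation $w/n$.
Hence the average
\[
\bar{u}_\beta:=\frac{1}{K}\sum_{\beta(i)=\beta}u_{i,j(i)}
\]
satisfies $\mathbb{E}\|\bar{u}_\beta-w/n\|^2\leq 1/K$.
Making a suitable choice for each $\beta$ separately, we obtain one $j\in\mathcal{J}$ such that $\|\bar{u}_\beta-w/n\|\leq K^{-1/2}$ for all $\beta$.
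For this $j$, equation~\eqref{eq:Orth} gives
\[
\frac{1}{n}
=\Big|\sum_{\beta=1}^n\big\langle \tfrac{1}{n}w-\bar{u}_\beta,\,v_{j,\beta}\big\rangle\Big|
\leq\frac{n}{\sqrt{K}}<\frac{1}{n},
\]
which is the desired contradiction.
\end{proof}

\begin{prp}
\label{prp:NoSimple}
Let $A$ be a weakly purely infinite \ca{} without simple ideal-quotients.
Then $A$ is purely infinite.
\end{prp}
\begin{proof}
Let $A$ have pi-$n$, and let $L$ be as in Lemma~\ref{prp:Mixing}.
We first iterate that lemma.
Given $L^p$ pairwise orthogonal elements that each cover a compact set, the hereditary subalgebra generated by their sum $c$ contains a positive element $z$ that covers this set and satisfies $2^p[z]\leq[c]$.
Indeed, split the elements into $L$ groups, apply the case $p-1$ to each group, and apply the lemma to the resulting $L$ orthogonal elements.

Let $a\in A_+$ and $\varepsilon>0$, and set $C:=\{P:\|a\|_P\geq\varepsilon\}$.
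No quotient of $A$ contains a nonzero projection, since the ideal generated by such a projection has a simple quotient.
Hence, for $P\in C$ and $\delta\in(0,\varepsilon)$, the spectrum of $a$ modulo $P$ meets $(0,\delta)$.
By compactness of $C$, there is $\delta'\in(0,\delta)$ such that all these spectra meet $(\delta',\delta)$.
Repeating this with $\delta'$ in place of $\delta$ and using functional calculus, we obtain arbitrarily many pairwise orthogonal elements in $\Her(a)_+$ that each cover $C$.

Choosing $p$ with $2^p\geq n$, we get $z\in A_+$ that covers $C$ and satisfies $n[z]\leq[a]$.
Since $(a-\varepsilon)_+$ lies in the ideal generated by $z$, we have
\[
2[(a-\varepsilon)_+]\leq n[z]\leq[a].
\]
As $\varepsilon$ was arbitrary, $a$ is properly infinite.
\end{proof}

%=====================================================================
\section{Weak pure infiniteness vs.\ pure infiniteness}
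\label{sec:WPI}

In this section we prove Theorem~\ref{thmC}.
We verify property $(P_r)$ for $r=2n^2+1$.
The first $2n^2$ entries are used to pass to a quotient without simple ideal-quotients, and the last entry is then handled by Proposition~\ref{prp:NoSimple} and the following result:

\begin{thm}[{\cite[Theorem~1.1]{OAI1}}]
\label{prp:Diag}
Let $B$ be a purely infinite \ca{}.
Then for all $a,b\in B_+$, $c\in B$ and $\eta>0$ there exist $s,t\in B$ such that
\[
\|s^*as-a\|<\eta, \quad \|t^*bt-b\|<\eta, \andSep \|s^*ct\|<\eta.
\]
In particular, $B$ is strongly purely infinite.
\end{thm}

\begin{lma}
\label{prp:Copies}
Let $A$ have property pi-$n$, and let $E$ be a hereditary subalgebra that covers a compact set $C$.
Then there are a hereditary subalgebra $E'\subseteq E$ that covers $C$, and \stHom{s} $\theta_l\colon M_n(E')\to M_n(E)$ for $l\geq 0$ with pairwise orthogonal ranges, such that $\theta_l(c)\sim c$ for all positive $c$.
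\end{lma}
\begin{proof}
Choose $b\in E_+$ and $\varepsilon>0$ such that $(b-\varepsilon)_+$ covers $C$.
Choose $0=\varepsilon_0<\varepsilon_1<\ldots<\varepsilon$, and set
\[
b_l:=(b-\varepsilon_l)_+, \quad E_l:=\Her(b_l), \andSep E':=\Her((b-\varepsilon)_+).
\]
We have $b_l^{\oplus 2n}\precsim b_l^{\oplus n}$.
By Paragraph~\ref{pgr:Cuntz}, there is a \stHom{} $M_{2n}(E_{l+1})\to M_n(E_l)$ that preserves Cuntz classes.
Its restrictions to the two diagonal corners are maps $\alpha_l,\beta_l\colon M_n(E_{l+1})\to M_n(E_l)$ with orthogonal ranges.
Let $\theta_l$ be the restriction of $\beta_0\circ\cdots\circ\beta_{l-1}\circ\alpha_l$ to $M_n(E')$.
\end{proof}

\begin{prp}
\label{prp:WPIHasP}
Let $A$ be a separable \ca{} with property pi-$n$ such that no simple ideal-quotient involves $\CF$.
Then $A$ has property $(P_{2n^2+1})$.
\end{prp}
\begin{proof}
Let $E$ be a hereditary subalgebra, and let $C\subseteq\supp(E)$ be any compact set.
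Let $t_0\in A$, let $T_1,T_2\in M_n(A)$, and let $\varepsilon>0$.
We will find $s_0\in E$ and $S_1,S_2\in M_n(E)$ of norm at most $\varepsilon$ such that $(t_0+s_0,T_1+S_1,T_2+S_2)$ covers $C$.

\smallskip
\emph{Step 1: A family of cones.}
Let $E'$ and $(\theta_l)_l$ be given by Lemma~\ref{prp:Copies}.
Choose a dense sequence $(d_l)_l$ in $E'_+$, and set
\[
e_l:=f_{1/4}(d_l), \quad c_l:=(d_l-\tfrac12)_+, \andSep C_l:=\{Q:\|d_l\|_Q\geq\tfrac34\}.
\]
Then $e_l$ acts as a unit on $\Her(c_l)$, and $c_l$ covers the compact set $C_l$.
We note the following:
\begin{equation}
\label{eq:Basis}
\text{if $J$ is an ideal and $Q\in\supp(E'\cap J)$, then $e_l\in J$ and $Q\in C_l$ for some $l$.}
\end{equation}
Indeed, choose $y\in(E'\cap J)_+$ with $\|y\|_Q=1$, and then $l$ with $\|d_l-y\|<\tfrac14$.

For each $l$, apply Lemma~\ref{prp:Copies} again, now to $\Her(c_l)$ and $C_l$.
We obtain a hereditary subalgebra $E_l'$ that covers $C_l$, and maps $\theta_{l,j}\colon M_n(E_l')\to M_n(\Her(c_l))$ with pairwise orthogonal ranges.
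Choose $c\in(E_l')_+$ that covers $C_l$.
Since $k_j[c]\leq n[c]$, Lemma~\ref{prp:Saturated} gives cones $\psi_{l,j}\colon C_0((0,1],M_{k_j})\to M_n(E_l')$ that are saturated on $C_l$.
Set
\[
\varphi_{l,j}:=\theta_l\circ\theta_{l,j}\circ\psi_{l,j}, \andSep
\hat{e}_l:=\theta_l(e_l^{\oplus n}).
\]
The cones $\varphi_{l,j}$ take values in $M_n(E)$ and have pairwise orthogonal ranges.
Each $\varphi_{l,j}$ is saturated on $C_l$, and $\hat{e}_l$ acts as a unit on its range.
Further, $\hat{e}_l$ and $e_l$ have the same support.

\smallskip
\emph{Step 2: A family of perturbations.}
For a finite set $\Lambda$ of pairs $(l,j)$, define
\[
S_{i,\Lambda}:=-\varepsilon\sum_{(l,j)\in\Lambda}\varphi_{l,j}(g_{i,j})\in M_n(E).
\]
By orthogonality, $\|S_{i,\Lambda}\|\leq\varepsilon$.
Let $I_\Lambda$ be the ideal generated by the entries of the matrices
\[
T_i\varphi_{l,j}(f)-\varepsilon\varphi_{l,j}(g_{i,j}f), \andSep
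T_i^*\varphi_{l,j}(f)-\varepsilon\varphi_{l,j}(g_{i,j}^*f)
\]
for $i=1,2$, all $(l,j)\in\Lambda$ and all $f$.
These matrices are equal to $(T_i+S_{i,\Lambda})\varphi_{l,j}(f)$ and $(T_i+S_{i,\Lambda})^*\varphi_{l,j}(f)$, respectively.
Hence
\begin{equation}
\label{eq:Failure}
T_1+S_{1,\Lambda},\ T_2+S_{2,\Lambda}\in Q \quad\text{implies}\quad I_\Lambda\subseteq Q.
\end{equation}
The ideals $I_\Lambda$ increase with $\Lambda$.
Let $I$ be the closure of their union, let $J$ be the ideal generated by $E'$, and set $B:=(J+I)/I$.

\smallskip
\emph{Step 3: The algebra $B$ has no simple ideal-quotients.}
Assume that $I\subseteq J_2\subseteq J_1\subseteq J+I$ are ideals such that $J_1/J_2$ is simple.
Extending an irreducible representation of $J_1/J_2$ to $A$, we obtain a primitive ideal $Q$ with $Q\cap J_1=J_2$.
Then $I\subseteq Q$ and $J_1\not\subseteq Q$, which forces $E'\not\subseteq Q$.
Thus $Q\in\supp(E'\cap J_1)$, and~\eqref{eq:Basis} gives $l$ such that $e_l\in J_1$ and $Q\in C_l$.

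Set
\[
X_i:=\varepsilon^{-1}\hat{e}_lT_i\hat{e}_l\in M_n(J_1).
\]
Since $\hat{e}_l$ is a unit for the range of $\varphi_{l,j}$, and since $I\subseteq Q$, we have
\[
X_i\varphi_{l,j}(f)-\varphi_{l,j}(g_{i,j}f)\in Q, \andSep
X_i^*\varphi_{l,j}(f)-\varphi_{l,j}(g_{i,j}^*f)\in Q
\]
for all $j$ and $f$.
By Lemma~\ref{prp:Detect}, the image of $C^*(X_1,X_2)$ in $M_n(A/Q)$ surjects onto $\CF$.
This image is contained in $M_n((J_1+Q)/Q)\cong M_n(J_1/J_2)$, contrary to the hypothesis.

\smallskip
\emph{Step 4: The remaining entry.}
By Step~3 and Proposition~\ref{prp:NoSimple}, the algebra $B$ is purely infinite.
We use bars for images in $A/I$.
Choose a positive contraction $e\in E'$ with $\|e\|_Q=1$ for all $Q\in C$, and let $\eta\in(0,1)$.
Apply Theorem~\ref{prp:Diag} with $a=b=\bar{e}^2$ and $c=\bar{e}\,\bar{t}_0\,\bar{e}$, and multiply the resulting elements on the left by $\bar{e}$.
We obtain $u,v\in\bar{e}B$ such that
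\[
\|u^*u-\bar{e}^2\|<\eta, \quad \|v^*v-\bar{e}^2\|<\eta, \andSep \|u^*\bar{t}_0v\|<\eta.
\]
The element $\tfrac{\varepsilon}{2}uv^*$ lies in the image of $E'$ and has norm less than $\varepsilon$.
Lift it to $s_0\in E'$ with $\|s_0\|\leq\varepsilon$.
Then
\[
\big\|u^*(\bar{t}_0+\bar{s}_0)v-\tfrac{\varepsilon}{2}\bar{e}^4\big\|\leq\eta+\tfrac{3}{2}\varepsilon\eta.
\]
We fix $\eta$ so small that the right-hand side is less than $\varepsilon/2$.
It follows that $t_0+s_0\notin Q$ for every $Q\in C$ that contains $I$.

\smallskip
\emph{Step 5: Compactness.}
The sets
\[
Z_\Lambda:=\big\{Q\in C: t_0+s_0\in Q\text{ and }I_\Lambda\subseteq Q\big\}
\]
are closed in $C$ and downward directed.
By Step~4, their intersection is empty.
Hence $Z_\Lambda=\emptyset$ for some $\Lambda$.
By~\eqref{eq:Failure}, the triple $(t_0+s_0,T_1+S_{1,\Lambda},T_2+S_{2,\Lambda})$ covers $C$.
\end{proof}

\begin{thm}
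\label{prp:WPI}
Let $A$ be a weakly purely infinite \ca{}.
Assume that one of the following holds:
\begin{enumerate}
\item
$A$ is separable, and no simple ideal-quotient of $A$ involves $\CF$;
\item
no primitive quotient of $A$ involves $\CF$.
\end{enumerate}
Then $A$ is purely infinite, and hence strongly purely infinite.
\end{thm}
\begin{proof}
Let $A$ have pi-$n$.
In case~(1), the algebra $A$ has the Global Glimm Property by Proposition~\ref{prp:WPIHasP} and Theorem~\ref{prp:PGivesGGP}.
In case~(2), the same conclusion follows from Theorem~\ref{prp:Bounded}, since its statement~(3) holds with $N=n$ and $y=[a]$.
Thus $A$ is purely infinite by Paragraph~\ref{pgr:WPI}, and strongly purely infinite by Theorem~\ref{prp:Diag}.
\end{proof}

The hypothesis on $\CF$ enters our arguments only to establish $(P_r)$.
By Theorem~\ref{prp:PGivesGGP}, a positive answer to the following problem would therefore settle the question of Kirchberg and R{\o}rdam.

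\begin{pbm}
\label{pbm:Open}
Does every weakly purely infinite \ca{} have property $(P_r)$ for some $r$?
\end{pbm}

%=====================================================================
\begin{thebibliography}{APRT22}

\bibitem[APRT22]{APRT22}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel,
\emph{$C^*$-algebras of stable rank one and their Cuntz semigroups},
Duke Math. J. \textbf{171} (2022).

\bibitem[BK04a]{BK04a}
E.~Blanchard and E.~Kirchberg,
\emph{Global Glimm halving for $C^*$-bundles},
J. Operator Theory \textbf{52} (2004).

\bibitem[BK04b]{BK04b}
E.~Blanchard and E.~Kirchberg,
\emph{Non-simple purely infinite $C^*$-algebras: the Hausdorff case},
J. Funct. Anal. \textbf{207} (2004).

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa,
\emph{$C^*$-algebras and finite-dimensional approximations},
Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem[Cho80]{Cho80}
M.-D. Choi,
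\emph{The full $C^*$-algebra of the free group on two generators},
Pacific J. Math. \textbf{87} (1980).

\bibitem[Dix77]{Dix77}
J.~Dixmier,
\emph{$C^*$-algebras},
North-Holland, 1977.

\bibitem[ER06]{ER06}
G.~A. Elliott and M.~R{\o}rdam,
\emph{Perturbation of Hausdorff moment sequences, and an application to $C^*$-algebras of real rank zero},
in: Operator Algebras: The Abel Symposium 2004, Springer, 2006.

\bibitem[KR00]{KR00}
E.~Kirchberg and M.~R{\o}rdam,
\emph{Non-simple purely infinite $C^*$-algebras},
Amer. J. Math. \textbf{122} (2000).

\bibitem[KR02]{KR02}
E.~Kirchberg and M.~R{\o}rdam,
\emph{Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\mathcal{O}_\infty$},
Adv. Math. \textbf{167} (2002).

\bibitem[KS15]{KS15}
E.~Kirchberg and A.~Sierakowski,
\emph{Filling families and strong pure infiniteness},
preprint (arXiv:1503.08519), 2015.

\bibitem[Lor97]{Lor97}
T.~A. Loring,
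\emph{Lifting solutions to perturbing problems in $C^*$-algebras},
Fields Inst. Monogr. \textbf{8}, Amer. Math. Soc., 1997.

\bibitem[NTV25]{NTV25}
P.~W. Ng, H.~Thiel, and E.~Vilalta,
\emph{The Global Glimm Property for $C^*$-algebras of topological dimension zero},
preprint (arXiv:2507.16261), 2025.

\bibitem[OAI26a]{OAI1}
OpenAI,
\emph{Weak pure infiniteness and $\mathcal{O}_\infty$ absorption},
preprint (github.com/openai/math), 2026.

\bibitem[OAI26b]{OAI2}
OpenAI,
\emph{The Kirchberg--R{\o}rdam character criterion},
preprint (github.com/openai/math), 2026.

\bibitem[RR13]{RR13}
L.~Robert and M.~R{\o}rdam,
\emph{Divisibility properties for $C^*$-algebras},
Proc. Lond. Math. Soc. \textbf{106} (2013).

\bibitem[R{\o}r92]{Ror92}
M.~R{\o}rdam,
\emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II},
J. Funct. Anal. \textbf{107} (1992).

\bibitem[STW25]{STW25}
C.~Schafhauser, A.~Tikuisis, and S.~White,
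\emph{Nuclear $C^*$-algebras: 99 problems},
preprint (arXiv:2506.10902), 2025.

\bibitem[SV26]{SV26}
A.~Seth and E.~Vilalta,
\emph{Continuous functions over a pure $C^*$-algebra},
preprint (arXiv:2602.14809), 2026.

\bibitem[TV23]{TV23}
H.~Thiel and E.~Vilalta,
\emph{The Global Glimm Property},
Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2204.13059.

\bibitem[TV24]{TV24}
H.~Thiel and E.~Vilalta,
\emph{Nowhere scattered $C^*$-algebras},
J. Noncommut. Geom. \textbf{18} (2024).

\end{thebibliography}

\end{document}
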